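\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
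\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Homogeneous asymptotes of the steady\\ Navier--Stokes equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stationary Navier--Stokes flows in a planar exterior domain which are at rest at infinity. Guillod showed that most Stokes solutions of degree $-1$ cannot be the leading term of such a flow. We determine, for every $\alpha>0$, exactly which homogeneous fields of degree $-\alpha$ are leading terms. The data need not be small or symmetric, and no rate of convergence is assumed. In the supercritical range $\alpha<1$, the asymptote is a circular swirl or, for $\alpha=1/2$, an Euler flow along confocal homothetic ellipses. Its exponent and eccentricity are fixed by the flux $\Phi$. The elliptic asymptotes, previously known at a formal level, are shown to be attained by true solutions. It follows that a prescribed nonzero net force is carried by a solution with a homogeneous asymptote if and only if $\Phi<-2\pi$ and $\Phi\neq-3\pi$. Finally, we prove a sharp bound on the flux of supercritical flows without a wake, with no assumption on their angular profile.

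\medskip\noindent\textit{MSC class:} 35Q30, 35B40, 76D03, 76D05
\end{abstract}

\section{Introduction}

We are interested in the behavior at large distances of the solutions of
\begin{equation}\label{ns}
\Delta\bu-\nabla p=\bu\cdot\nabla\bu+\bff\,,\qquad \nabla\cdot\bu=0\,,\qquad \lim_{|\bx|\to\infty}\bu=\bzero\,,
\end{equation}
outside a bounded body in $\R^2$. The body itself plays no role. By a \emph{solution} we therefore mean a pair $(\bu,p)\in C^2\times C^1$ satisfying \eqref{ns} outside some disk, with $\bff$ continuous and integrable. The flux and the net force are
\[
\Phi=\int_{|\bx|=R}\bu\cdot\be_r\,,\qquad
\bF=\int_{|\bx|=R}\mathbf{T}\be_r+\int_{|\bx|>R}\bff\,,
\]
where $\mathbf{T}=\nabla\bu+(\nabla\bu)^T-p\mathbf{1}-\bu\otimes\bu$. They do not depend on $R$.

In three dimensions, the leading term of a small solution with nonzero net force is not the Stokes fundamental solution \citep{DG}, but a homogeneous solution of the nonlinear equations, the Landau solution \citep{KS}. In two dimensions, \citet[Theorem 4.1]{G} considered the general Stokes asymptote
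\begin{equation}\label{stokes}
\begin{aligned}
\bu_1&=\frac{1}{4\pi r}\bigl[(2A_0-A_1\cos2\theta-A_2\sin2\theta)\be_r-A_3\be_\theta\bigr]\,,\\
p_1&=-\frac{A_1\cos2\theta+A_2\sin2\theta}{4\pi r^2}\,.
\end{aligned}
\end{equation}
He proved that $\bu=\bu_1+O(r^{-1-\varepsilon})$ and $\bff=O(r^{-3-\varepsilon})$ imply $A_1=A_2=0$, and that $\bu_1=\bzero$ if the pressure is also asymptotic to $p_1$.

That theorem concerns the critical decay $r^{-1}$, which is too fast to carry a net force: $\bF\neq\bzero$ excludes $\bu=o(r^{-1/2})$. Slower decays are much less understood. \citet{H} found exact circular flows with a sink which decay like $r^{-\alpha}$, $0<\alpha<1$, and have zero net force. For $\bF\ne\bzero$, two formal expansions are given in \citet[\S5.2, \S5.3]{G}. One is a wake decaying like $r^{-1/3}$, introduced by \citet{GWa}. The other starts with an Euler flow of degree $-1/2$, which Guillod credits to M.~Hillairet, and its second term requires a flux $\Phi\leq-3\pi$. The exterior solutions constructed by \citet{HW}, \citet{Hi}, \citet{GH} and \citet{LP} are perturbations of potential flows of degree $-1$. \citet{GKR} treat large forces in the whole plane, but obtain the limit zero at infinity only for $\bF=\bzero$, and without a rate.

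Our aim is to find all the homogeneous asymptotes, of any degree. We include the spiral homogeneity of \citet{GWb}.

\begin{defn}[homogeneous asymptote]
A field is \emph{homogeneous of degree $-\alpha$} if it has the form
\begin{equation}\label{hom}
\bW=r^{-\alpha}\bigl(a(\xi)\be_r+b(\xi)\be_\theta\bigr)\,,\qquad \xi=\theta+\kappa\log r\,,
\end{equation}
where $\kappa\in\R$ and $a,b$ are continuous, $2\pi$-periodic and not both identically zero. It is an \emph{asymptote} of a solution if $\bu=\bW+o(r^{-\alpha})$ and $\bff=o(r^{-2-\alpha})$, uniformly in $\theta$.
\end{defn}

Nothing is required of $\nabla\bu$ or $p$. Our main result is the following.

\begin{thm}\label{main}
Let $\alpha>0$, $\Phi\in\R$, and let $\bW$ be homogeneous of degree $-\alpha$. Then $\bW$ is an asymptote of some solution with flux $\Phi$ if and only if one of the following holds.
\begin{enumerate}
\item $\alpha\geq2$ is an integer, $\Phi=0$, and $\bW=\nabla^\perp(r^{1-\alpha}\varphi(\theta))$, where $\varphi$ is a linear combination of $\cos k\theta$ and $\sin k\theta$ with $k=\alpha\pm1$.
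\item $\alpha=1$, and $\bW$ is itself a solution in $\R^2\setminus\{\bzero\}$ with $\bff=\bzero$ and flux $\Phi$.
\item $\alpha<1$, and
\begin{equation}\label{super}
\bW=A\,\nabla^\perp\bigl(|\bx|-\bl\cdot\bx\bigr)^{1-\alpha}\,,\qquad
\Phi=-\frac{2\pi(1+\alpha)}{\sqrt{1-|\bl|^2}}\,,
\end{equation}
where $A\neq0$, $|\bl|<1$, and $\bl=\bzero$ unless $\alpha=1/2$.
\end{enumerate}
In each case the solution can be chosen smooth and with $\bff=\bzero$. For $\alpha=1/2$ and any given $\varepsilon>0$, it can be chosen with $\bu=\bW+O(r^{-1+\varepsilon})$.
\end{thm}

The fields of the first case solve the Stokes equations. Those of the second case are described by \citet{H}, \citet{S} and \citet{GWb}. These two cases are simple, and the substance of the theorem is the third one. The second case already gives the obstruction of \citet{G} under weaker hypotheses.

\begin{cor}\label{corstokes}
If $\bu=\bu_1+o(r^{-1})$ and $\bff=o(r^{-3})$, then $A_1=A_2=0$, $A_0=\Phi$ and $\bF=\bzero$. If also $p=p_1+o(r^{-2})$, then $\bu_1=\bzero$.
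\end{cor}

The third case decides when a net force can be carried by a homogeneous far field, as it is in three dimensions.

\begin{thm}\label{force}
Let $\Phi\in\R$ and $\bF\neq\bzero$. There is a solution with flux $\Phi$, net force $\bF$ and a homogeneous asymptote if and only if
\[
\Phi<-2\pi\quad\text{and}\quad\Phi\neq-3\pi\,.
\]
It can be chosen with $\bff=\bzero$, and its decay exponent is necessarily $\alpha=\min\bigl(\frac12,\frac{|\Phi|}{2\pi}-1\bigr)$.
\end{thm}

The threshold $-2\pi$ does not depend on the existence of an angular profile. It is enough that the decay is the same in all directions.

\begin{thm}\label{nowake}
Let $0<\alpha<1$ and $\bff=o(r^{-2-\alpha})$. If a solution satisfies, for some $c,C>0$ and all large $r$,
\begin{equation}\label{twosided}
c\,r^{-\alpha}\leq|\bu|\leq C\,r^{-\alpha}\,,\qquad|\nabla\bu|\leq C\,r^{-1-\alpha}\,,
\end{equation}
then $\Phi\leq-2\pi(1+\alpha)$. Equality is attained by the circular flows of Hamel.
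\end{thm}

The necessary conditions are obtained by a blow-down, as in \citet{S}. For $\alpha<1$ this is an inviscid limit, and the flux is selected by an integration over closed streamlines. That idea is due to \citet{P} and \citet{B}; see \citet{FGLT} and \citet{GXX} for recent results on it. For the existence part we use the stream function as a coordinate. The large convective term then becomes an angular derivative, which can be inverted uniformly in the weighted spaces of \citet{K}.

\subsection*{Notations}
We write $(r,\theta)$ for polar coordinates, $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\partial_1u_2-\partial_2u_1$, and
\[
\beta=1-\alpha\,,\qquad q=\Phi/2\pi\,.
\]
A bar denotes the mean over $\theta$. Weak solutions are tested against all smooth solenoidal fields with compact support in $\R^2\setminus\{\bzero\}$.

\section{Homogeneous solutions of the Euler equations}

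For $\alpha\neq1$, the field \eqref{hom} is solenoidal if and only if $\beta a+\kappa a'+b'=0$. In that case $\varphi=(b+\kappa a)/\beta$ is of class $C^1$ and
\begin{equation}\label{stream}
\bW=\nabla^\perp\psi\,,\qquad\psi=r^\beta\varphi(\xi)\,,\qquad a=-\varphi'\,,\qquad b=\beta\varphi+\kappa\varphi'\,.
\end{equation}
For $\kappa=0$, the next result is contained in the classification of \citet{LS,LSa}. We give a short proof valid for all $\kappa$.

\begin{prop}\label{euler}
Let $0<\alpha<1$. If $\bW$ is homogeneous of degree $-\alpha$ and is a weak solution of the stationary Euler equations, then $\psi=A(|\bx|-\bl\cdot\bx)^\beta$ with $A$ and $\bl$ as in Theorem~\ref{main}.
\end{prop}

\begin{proof}
In the sense of distributions, $\nabla\cdot(\bW\otimes\bW)=r^{-1-2\alpha}(g_1\be_r+g_2\be_\theta)$ with
\[
g_1=\beta(a\varphi)'+(1-2\alpha)a^2-b^2\,,\qquad g_2=\beta(b\varphi)'+2\beta ab\,.
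\]
Since this field is curl-free, $P=(g_1-\kappa g_2)/2\alpha$ satisfies $P'=-g_2$ and $2\alpha P-\kappa P'=g_1$. So $r^{-2\alpha}P(\xi)$ is a pressure. The first equation shows that $P+\beta b\varphi\in C^1$, so $P$ is continuous. The second then shows that $\beta a\varphi+\kappa P\in C^1$. Eliminating $P$ gives $\varphi\varphi'\in C^1$. Hence the solution is classical where $\varphi\neq0$.

Let $I$ be a maximal interval on which $\varphi\neq0$. The Bernoulli function $H=r^{-2\alpha}(P+\frac12a^2+\frac12b^2)$ satisfies $\nabla H=\Delta\psi\,\nabla\psi$ for $\xi\in I$. The product $H|\psi|^{2\alpha/\beta}$ depends only on $\xi$. It is also constant on the streamlines, which are transverse to the lines $\xi=\text{const}$. So it equals a constant $C_I$.

Suppose that $\varphi$ has a zero. Then $C_I=0$ for every $I$, because $r^{2\alpha}H$ is bounded. Thus $\Delta\psi=0$ for $\xi\in I$, that is
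\[
(1+\kappa^2)\varphi''+2\beta\kappa\varphi'+\beta^2\varphi=0\,.
\]
Therefore $I$ has length $\pi(1+\kappa^2)/\beta>\pi$, and $\varphi'\neq0$ at its ends. So $\varphi$ takes both signs, each on an interval longer than $\pi$. This contradicts the periodicity.

We may thus assume $\varphi>0$, after replacing $\bW$ by $-\bW$ if necessary. Then $\Delta\psi=c\,\psi^{1-2/\beta}$, that is
\[
(1+\kappa^2)\varphi''+2\beta\kappa\varphi'+\beta^2\varphi=c\,\varphi^{1-2/\beta}\,.
\]
Integration over a period gives $c>0$. Multiplying first by $\varphi'$ gives $\kappa\int\varphi'^2=0$. A constant $\varphi$ corresponds to $\bl=\bzero$, so we assume that $\varphi$ is not constant and $\kappa=0$. In terms of $y=\varphi^{1/\beta}$, the first integral of the equation is $y'^2+y^2=c_1y^{2\alpha}-c_2$ with $c_1,c_2>0$. With $Y=y^2$ we deduce
\[
y''+y=\alpha c_1y^{2\alpha-1}\,,\qquad Y''+4Y=2(1+\alpha)c_1Y^\alpha-2c_2\,.
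\]
The function $y$ is even about each of its critical points, so these are equally spaced, at distance $\pi/k$ for an integer $k\geq1$. Differentiating, we get
\[
y'''+\bigl[1-\alpha(2\alpha-1)c_1y^{2\alpha-2}\bigr]y'=0\,,\qquad
Y'''+\bigl[4-2\alpha(1+\alpha)c_1Y^{\alpha-1}\bigr]Y'=0\,.
\]
We apply Sturm's comparison theorem. The second equation gives $\pi/k>\pi/2$, so $k=1$. The first gives $\pi/k>\pi$ if $\alpha>1/2$, and $\pi/k<\pi$ if $\alpha<1/2$. Hence $\alpha=1/2$ and $y''+y$ is constant, which is the claim.
\end{proof}

By a rotation we take $\bl=\lambda\be_1$ with $0\leq\lambda<1$, and we set
\[
\rho(\theta)=(1-\lambda\cos\theta)^{-1}\,,\qquad\ell=\rho'/\rho\,,
\]
so that $\psi=A(r/\rho)^\beta$. If $\lambda=0$ or $\beta=1/2$, a direct computation gives
\begin{equation}\label{ell}
\beta^2(1+\ell^2)-\beta\ell'=\beta^2(1-\lambda^2)\rho^2\,,\qquad
\overline{1+\ell^2}=(1-\lambda^2)^{-1/2}\,.
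\end{equation}
The second identity is the mean of the first, since $\overline{\rho^2}=(1-\lambda^2)^{-3/2}$. The first says that
\begin{equation}\label{semilinear}
\Delta\psi=A\beta^2(1-\lambda^2)(\psi/A)^{1-2/\beta}\,,
\end{equation}
so these fields do solve the Euler equations. We now compute the net forces that we need.

\begin{lem}\label{netforce}
Let $\bu$ be a solution of \eqref{ns}.
\begin{enumerate}
\item If $\bu=o(r^{-1/2})$, then $\bF=\bzero$.
\item If $\bu=A\nabla^\perp(|\bx|-\bl\cdot\bx)^{1/2}+o(r^{-1/2})$, then $\displaystyle\bF=-\frac{\pi A^2}{2}\,\frac{\bl}{1+\sqrt{1-|\bl|^2}}$.
\item If $0<\alpha<1/2$ and $\bu=\nabla^\perp(Ar^\beta+Br^\alpha\cos\theta)+o(r^{-\beta})$, then $\bF=2\pi\alpha\beta AB\,\be_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bX$ be smooth and solenoidal, equal to a constant $\be$ for $r\leq1$ and to zero for $r\geq2$. We test $\nabla\cdot\mathbf{T}=\bff$ with $\bX_R=\bX(\cdot/R)$ on $\{r>R\}$. The viscous term is $\int\bu\cdot\Delta\bX_R=o(1)$, so
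\[
\bF\cdot\be=\lim_{R\to\infty}\int\bu\otimes\bu:\nabla\bX_R\,.
\]
This proves the first claim. For the others we use that, if $\mathbf{S}$ is symmetric and $\nabla\cdot\mathbf{S}+\nabla\Pi=\bzero$, then $\int\mathbf{S}:\nabla\bX_R=-\be\cdot\int_{r=R}(\mathbf{S}\be_r+\Pi\be_r)$.

In the second case, $\mathbf{S}=\bW\otimes\bW$ and $\Pi=-A^2/4r$. Then $F_2=0$ and
\[
F_1=-\frac{A^2\lambda}{4}\int_0^{2\pi}\frac{\sin^2\theta\,\rd\theta}{1-\lambda\cos\theta}=-\frac{\pi A^2\lambda}{2(1+\sqrt{1-\lambda^2})}\,.
\]

In the third case, let $\bW=\nabla^\perp(Ar^\beta)$ and $\bW_1=\nabla^\perp(Br^\alpha\cos\theta)$. The tensor $\bW\otimes\bW$ contributes zero by symmetry, and the only other term surviving in the limit is $\mathbf{S}=\bW\otimes\bW_1+\bW_1\otimes\bW$. Since $r^\alpha\cos\theta$ solves the linearization of \eqref{semilinear}, we can take $\Pi=AB\beta(\beta-\alpha)r^{-1}\cos\theta$. Moreover $\mathbf{S}\be_r=AB\beta r^{-1}\sin\theta\,\be_\theta$. Integration gives $\bF=\pi AB\beta(1-\beta+\alpha)\be_1$.
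\end{proof}

The prefactor in the second formula differs from the one printed in \citet[\S5.2]{G}.

\section{Blow-down and selection by the flux}\label{secblow}

For a sequence $R_n\to\infty$ we define
\[
\bu_n=R_n^\alpha\bu(R_n\,\cdot)\,,\quad p_n=R_n^{2\alpha}p(R_n\,\cdot)\,,\quad\bff_n=R_n^{2+\alpha}\bff(R_n\,\cdot)\,,\quad\nu_n=R_n^{\alpha-1}\,.
\]
Then $\bu_n$ has flux $\nu_n\Phi$ and satisfies
\begin{equation}\label{scaled}
\nu_n\Delta\bu_n-\nabla p_n=\bu_n\cdot\nabla\bu_n+\nu_n\bff_n\,.
\end{equation}
Throughout this section $\bff=o(r^{-2-\alpha})$, so $\bff_n\to\bzero$ locally uniformly in $\R^2\setminus\{\bzero\}$. If $\bu_n\to\bW$ locally uniformly, then $\bW$ is a weak solution of the Stokes, Navier--Stokes or Euler equations, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. In the last case $\bW$ has zero flux. The next lemma shows that it is nevertheless constrained by $\Phi$.

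\begin{lem}\label{pb}
Let $0<\alpha<1$, and let $\bu_n\to\nabla^\perp\psi$ locally uniformly in $\R^2\setminus\{\bzero\}$. Assume that $\nabla\psi$ is locally Lipschitz and does not vanish, that $\psi>0$, and that $\psi$ tends to $0$ at the origin and to $\infty$ at infinity. Then $\Delta\psi=G(\psi)$ with $G\in H^1_{\rm loc}(0,\infty)$, and
\begin{equation}\label{pbeq}
\Gamma(s)\,G'(s)=\Phi\,G(s)\,,\qquad\text{where}\quad\Gamma(s)=\int_{\{\psi=s\}}|\nabla\psi|\,.
\end{equation}
\end{lem}

\begin{proof}
Each level set of $\psi$ is a single closed curve around the origin, since any other configuration would produce a critical point. We write $\bu_n=\nabla^\perp\psi_n+\nu_nq\,\be_r/r$ with $\psi_n\to\psi$ in $C^1_{\rm loc}$, and set $\omega_n=\Delta\psi_n$. Let $\zeta\in C^1$ have a compactly supported gradient. Multiplying \eqref{scaled} by $\nabla^\perp\zeta$, we obtain
\begin{equation}\label{weak}
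\int\nabla\omega_n\cdot\nabla\zeta=\frac1{\nu_n}\int\omega_n\nabla^\perp\psi_n\cdot\nabla\zeta+q\int\omega_n\frac{\partial_r\zeta}{r}+\int\bff_n\cdot\nabla^\perp\zeta\,.
\end{equation}
For $g\in C_0^\infty(0,\infty)$, we consider $g(\psi_n)$ on a fixed large annulus and extend it by zero. This function is compactly supported in the annulus for large $n$. For $\nabla\zeta=g(\psi_n)\nabla\psi_n$, the term in $1/\nu_n$ vanishes and
\begin{equation}\label{tested}
\int g(\psi_n)\nabla\omega_n\cdot\nabla\psi_n=q\int g(\psi_n)\,\omega_n\frac{\partial_r\psi_n}{r}+\int g(\psi_n)\,\bff_n\cdot\nabla^\perp\psi_n\,.
\end{equation}
The left-hand side equals $-\int g(\psi_n)\omega_n^2-\int g'(\psi_n)\omega_n|\nabla\psi_n|^2$. With $g=\chi^2$, the Cauchy--Schwarz inequality bounds $\chi(\psi_n)\omega_n$ in $L^2$. So $\omega_n$ is bounded in $L^2_{\rm loc}$.

Next we take $\zeta=\chi(\psi_n)^2\omega_n$ in \eqref{weak}. The integrand of the term in $1/\nu_n$ is the divergence of $\frac12\chi(\psi_n)^2\omega_n^2\nabla^\perp\psi_n$, so this term vanishes again. Young's inequality then bounds $\chi(\psi_n)\nabla\omega_n$ in $L^2$.

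Hence $\omega_n\rightharpoonup\Delta\psi$ in $H^1_{\rm loc}$. Multiplying \eqref{weak} by $\nu_n$ and passing to the limit gives $\nabla^\perp\psi\cdot\nabla\Delta\psi=0$. So $\Delta\psi=G(\psi)$ with $G\in H^1_{\rm loc}$. The limit of \eqref{tested} is
\[
\int g(\psi)G'(\psi)|\nabla\psi|^2=q\int_0^{2\pi}\!\!\int_0^\infty g(\psi)G(\psi)\,\partial_r\psi\,\rd r\,\rd\theta\,.
\]
By the coarea formula this reads $\int gG'\Gamma\,\rd s=\Phi\int gG\,\rd s$.
\end{proof}

A reflection of the plane preserves $\Phi$ and changes the sign of $\psi$. So the assumption $\psi>0$, rather than $\psi<0$, is only a normalization.

\begin{prop}\label{necessary}
The conditions of Theorem~\ref{main} are necessary.
\end{prop}

\begin{proof}
We choose $R_n\to\infty$ with $\kappa\log R_n\in2\pi\mathbb{Z}$, so that $\bu_n\to\bW$ locally uniformly.

If $\alpha>1$, then $\nu_n\Phi$ is bounded, so $\Phi=0$. The function $\psi$ of \eqref{stream} is biharmonic. Its Fourier mode $r^{\beta+\mathrm{i}k\kappa}\e^{\mathrm{i}k\theta}$ can be present only if $\beta+\mathrm{i}k\kappa\in\{\pm k,2\pm k\}$. As $\beta<0$, this requires $\kappa=0$ and $|k|=\alpha\pm1$.

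If $\alpha=1$, then $\bW$ is a locally bounded weak solution of the Navier--Stokes equations with flux $\Phi$. It is smooth by interior regularity.

If $\alpha<1$, Proposition~\ref{euler} gives $\psi=A(r/\rho)^\beta$, and we may assume $A>0$. By \eqref{semilinear}, $G'/G=(\beta-2)/\beta s$. On the curve $\psi=s$ we have $r\partial_r\psi=\beta s$, $\partial_\theta\psi=-\beta s\ell$ and $\rd r/r=\ell\,\rd\theta$. Thus $\Gamma=2\pi\beta s\,\overline{1+\ell^2}$. Now \eqref{pbeq} and \eqref{ell} give $\Phi=2\pi(\beta-2)(1-\lambda^2)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nowake}]
Along a subsequence, $\bu_n$ converges locally uniformly to an Euler flow $\bW=\nabla^\perp\psi$ satisfying \eqref{twosided} in $\R^2\setminus\{\bzero\}$. The function $\psi$ extends continuously to the origin. We normalize $\psi(\bzero)=0$, so that $|\psi|\leq Cr^\beta/\beta$.

We first find a closed streamline. The vorticity $\Delta\psi=O(r^{-1-\alpha})$ is transported by the locally Lipschitz solenoidal field $\bW$. A streamline with $\psi\neq0$ stays away from the origin, so it is closed or unbounded. The vorticity vanishes almost everywhere on the union of the unbounded ones, and $\{\psi=0\}$ is a null set. If no streamline with $\psi\ne0$ were closed, $\psi$ would be harmonic with sublinear growth, hence constant. This is excluded by \eqref{twosided}. So there is a closed streamline, on which we may assume $\psi>0$. It bounds an open set $D$ containing the origin.

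Let $\mathcal{O}$ be the set of points whose trajectory under $-\nabla\psi/|\nabla\psi|$ tends to the origin. Integrating along this trajectory gives $\psi\geq cr^\beta/\beta$ on $\mathcal{O}$. A bounded trajectory has finite length, because $\psi$ decreases along it at a rate bounded below, and it can only end at the origin. Hence $\mathcal{O}$ contains $D\setminus\{\bzero\}$. It consists of the points whose trajectory enters $D$, so it is open. If $\bx_k\in\mathcal{O}$ and $\bx_k\to\bx\neq\bzero$, the trajectory of $\bx_k$ lies in $\{cr^\beta/\beta\leq\psi(\bx_k)\}$. So the trajectory of $\bx$ is bounded, and $\bx\in\mathcal{O}$. Therefore $\mathcal{O}=\R^2\setminus\{\bzero\}$, and Lemma~\ref{pb} applies.

Let $S(s)$ be the area of $\{\psi<s\}$. The function $G$ is not identically zero, so by \eqref{pbeq} it never vanishes. Evaluating it at the farthest point of $\{\psi=s\}$ gives
\[
|G|\lesssim S^{-(1+\alpha)/2}\,.
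\]
In particular $G\to0$ at infinity, so $\Phi<0$. By the Cauchy--Schwarz and isoperimetric inequalities,
\[
\Gamma S'=\int_{\{\psi=s\}}|\nabla\psi|\int_{\{\psi=s\}}|\nabla\psi|^{-1}\geq4\pi S\,.
\]
Then \eqref{pbeq} gives $(\log|G|)'\geq\Phi S'/4\pi S$, so $|G|S^{-\Phi/4\pi}$ is nondecreasing. Letting $s\to\infty$, we obtain $-\Phi/4\pi\geq(1+\alpha)/2$. Equality holds for the exact solutions
\begin{equation}\label{hamel}
\bu=-\frac{1+\alpha}{r}\,\be_r+A\beta r^{-\alpha}\be_\theta
\end{equation}
of \citet{H}.
\end{proof}

\section{Existence of solutions}

The purpose of this section is to construct supercritical solutions with a nonzero net force. We treat two cases together:
\begin{center}
(E)\quad $\beta=\frac12$, $\ 0\leq\lambda<1$, $\ B=0$;\qquad\qquad
(C)\quad $\frac12<\beta<1$, $\ \lambda=0$, $\ B\in\R$.
\end{center}

\begin{prop}\label{exist}
In both cases, let $A\neq0$ and $q=(\beta-2)(1-\lambda^2)^{-1/2}$. There is a smooth solution with $\bff=\bzero$ and flux $2\pi q$ such that
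\[
\bu=\nabla^\perp\bigl(A(r/\rho)^\beta+Br^\alpha\cos\theta\bigr)+O(r^{-\alpha-\delta})
\]
for some $\delta>2\beta-1$. In case {\rm(E)}, $\delta$ can be taken arbitrarily close to $1/2$.
\end{prop}

The scaling $\bu\mapsto R\bu(R\,\cdot)$ preserves the flux and maps $(A,B)$ to $(R^\beta A,R^\alpha B)$. We can therefore assume that
\begin{equation}\label{small}
\epsilon=|A|^{-1}+|B/A|
\end{equation}
is as small as we wish.

\subsection{Streamline coordinates}

We look for $\bu=\nabla^\perp\psi+q\be_r/r$ with
\begin{equation}\label{vort}
\Delta\psi=\omega\,,\qquad\Delta\omega=\bu\cdot\nabla\omega\,.
\end{equation}
We label the level lines of $\psi$ by a variable $\tau$. The unknowns $U=(v,\eta)$ are functions of $(\tau,\theta)$, defined by
\[
\psi=A\e^{\beta\tau}\,,\qquad\log r=t=\tau+\log\rho+v\,,\qquad\omega=A\beta^2(1-\lambda^2)\e^{(\beta-2)\tau}(1+\eta)\,.
\]
The Euler flow corresponds to $U=0$. Let $D=(\partial_\tau,\partial_\theta)$, and let $\dv$ be the divergence in these variables. The chain rule gives
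\[
t_\tau r^2\Delta g=\dv(MDg)\,,\qquad t_\tau r^2\,\bu\cdot\nabla g=\Lambda g_\theta+qg_\tau\,,
\]
where
\[
M=\begin{pmatrix}(1+t_\theta^2)/t_\tau&-t_\theta\\-t_\theta&t_\tau\end{pmatrix},\qquad\Lambda(\tau)=A\beta\e^{\beta\tau}\,.
\]
So \eqref{vort} becomes
\begin{equation}\label{system}
\cF(U)=(0,\Lambda\eta_\theta)\,,
\end{equation}
with
\begin{align*}
\cF_1&=\e^{-\beta\tau}\dv(MD\e^{\beta\tau})-\beta^2(1-\lambda^2)\rho^2(1+v_\tau)\e^{2v}(1+\eta)\,,\\
\cF_2&=\e^{(2-\beta)\tau}\bigl(\dv MD-q\partial_\tau\bigr)\bigl[\e^{(\beta-2)\tau}(1+\eta)\bigr]\,.
\end{align*}
The map $\cF$ commutes with translations in $\tau$, and the growth of the local Reynolds number is entirely contained in $\Lambda$. By \eqref{ell}, $\cF_1(0)=0$. Moreover
\[
\cF_2(0)=(\beta-2)\bigl[(\beta-2)(1+\ell^2)-\ell'-q\bigr]
\]
has zero mean by the choice of $q$, and vanishes in case (C).

We write $\cF(U)=\cF(0)+\cL U+\cN(U)$, where $\cL$ is the derivative at $U=0$. Let $M_0$ be the value of $M$ at $v=0$, and $\Delta_0=\dv M_0D$. The matrix $M_0$ is positive definite, and the variation of $M_{11}$ is $2\ell v_\theta-(1+\ell^2)v_\tau$. It follows that
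\[
\cL U=\bigl(-\beta\cK v-\beta^2(1-\lambda^2)\rho^2\eta\,,\ \cB v+\cP\eta\bigr)\,.
\]
Here $\cK,\cP,\cB$ are differential operators of order at most two whose coefficients are smooth functions of $\theta$ alone, and $\cK$ and $\cP$ differ from $\Delta_0$ by operators of order at most one. In case (C) the coefficients are constant, and
\begin{equation}\label{Kcirc}
\cK=\partial_\tau^2+\partial_\theta^2+2\beta\partial_\tau+2\beta\,.
\end{equation}

\subsection{Linear problem}

\begin{defn}[function spaces]
$H^k_\delta$ is the space of functions $g$ with $\e^{\delta\tau}g\in H^k(\R\times S^1)$. We set $L^2_\delta=H^0_\delta$, $X_\delta=H^3_\delta\times H^2_\delta$ and $Z_\delta=H^1_\delta\times L^2_\delta$.
\end{defn}

The key point is that the following bound does not depend on the size of the convective term.

\begin{lem}\label{linear}
For all but finitely many $\delta\in(0,1)$, there are $\Lambda_0,C>0$ with the following property. If $L(\tau)$ is bounded and Lipschitz, with $|L|\geq\Lambda_0$ and $|L'|\leq|L|$, then
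\[
\cL_L:U\mapsto\cL U-(0,L\eta_\theta)
\]
is an isomorphism from $X_\delta$ to $Z_\delta$, and $\|\cL_L^{-1}\|\leq C$.
\end{lem}

\begin{proof}
\emph{Choice of $\delta$.} For an operator such as $\cK$, let $\cK(\mu)$ be the operator on $S^1$ obtained by replacing $\partial_\tau$ by $\mu$. We work in the strip $|\operatorname{Re}\mu|\leq2$. For large $|\operatorname{Im}\mu|$, ellipticity gives
\[
-\operatorname{Re}\langle\cK(\mu)w,w\rangle\gtrsim\|w'\|^2+|\mu|^2\|w\|^2\,.
\]
So $\cK(\mu)$ is invertible, and
\begin{equation}\label{param}
\|w\|_{H^2}+(1+|\mu|^2)\|w\|_{L^2}\lesssim\|\cK(\mu)w\|_{L^2}\,.
\end{equation}
By the analytic Fredholm theorem, $\cK(\mu)^{-1}$ is meromorphic with finitely many poles in the strip. Define
\[
\cQ(\mu)w=-\beta(1-\lambda^2)\,\cB(\mu)\cK(\mu)^{-1}(\rho^2w)\,,\qquad m(\mu)=\overline{(\cP(\mu)+\cQ(\mu))1}\,.
\]
By \eqref{param}, $\cQ(\mu)$ is uniformly bounded on $L^2(S^1)$ for large $|\operatorname{Im}\mu|$. Thus $m(\mu)=\overline{1+\ell^2}\,\mu^2+O(|\mu|)$, and $m$ has finitely many zeros in the strip. We take $\delta$ such that the line $\operatorname{Re}\mu=-\delta$ avoids these poles and zeros. On this line, \eqref{param} holds uniformly, $\cQ(\mu)$ is bounded, and $|m(\mu)|\gtrsim1+|\mu|^2$.

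By the Fourier transform in $\tau$, $\cK$ is an isomorphism from $H^2_\delta$ to $L^2_\delta$. By elliptic regularity it is also one from $H^3_\delta$ to $H^1_\delta$. After eliminating $v$, it remains to solve
\begin{equation}\label{scalar}
(\cP+\cQ)\eta-L\eta_\theta=g
\end{equation}
in $H^2_\delta$ for $g\in L^2_\delta$. Here $\cQ$ is bounded on $L^2_\delta$.

\emph{Estimate of the oscillating part.} Let $\eta\in H^2_\delta$ solve \eqref{scalar}, and let $w=\e^{\delta\tau}\eta$. Below, $\|\cdot\|$ is the $L^2$ norm and the constants do not depend on $L$. We have
\[
\Delta_0w-Lw_\theta=h\,,\qquad\|h\|\lesssim\|g\|_{L^2_\delta}+\|w\|_{H^1}\,.
\]
We multiply by $w_{\tau\tau}+w_{\theta\theta}$. Two integrations by parts give
\[
\int\Delta_0w\,(w_{\tau\tau}+w_{\theta\theta})\geq c\|D^2w\|^2-C\|Dw\|^2\,.
\]
For the convective term we have
\[
\Bigl|\int Lw_\theta(w_{\tau\tau}+w_{\theta\theta})\Bigr|=\Bigl|\int L'w_\theta w_\tau\Bigr|\leq\|Lw_\theta\|\,\|w_\tau\|\,,
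\]
and the equation gives $\|Lw_\theta\|\lesssim\|h\|+\|w\|_{H^2}$. Young's inequality and interpolation of the $H^1$ norm then yield $\|w\|_{H^2}+\|Lw_\theta\|\lesssim\|g\|_{L^2_\delta}+\|w\|$. Let $\tilde\eta=\eta-\bar\eta$. By the Poincar\'e inequality on $S^1$,
\begin{equation}\label{osc}
\|\eta\|_{H^2_\delta}+\Lambda_0\|\tilde\eta\|_{L^2_\delta}\lesssim\|g\|_{L^2_\delta}+\|\eta\|_{L^2_\delta}\,.
\end{equation}

\emph{Estimate of the mean.} Averaging \eqref{scalar} over $\theta$ removes $L$ and gives
\[
m(\partial_\tau)\bar\eta=\bar g-\overline{(\cP+\cQ)\tilde\eta}\,.
\]
Integrating by parts in $\theta$, we see that $|\overline{(\cP(\mu)+\cQ(\mu))w}|\lesssim(1+|\mu|^2)\|w\|_{L^2(S^1)}$ on the line. Therefore
\begin{equation}\label{mean}
\|\bar\eta\|_{L^2_\delta}\lesssim\|g\|_{L^2_\delta}+\|\tilde\eta\|_{L^2_\delta}\,.
\end{equation}
For $\Lambda_0$ large, \eqref{osc} and \eqref{mean} imply $\|\eta\|_{H^2_\delta}\lesssim\|g\|_{L^2_\delta}$.

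\emph{Surjectivity.} If $L$ is constant, the same two estimates hold for each fixed $\mu$ on the line. They give \eqref{param} for $\cP(\mu)+\cQ(\mu)-L\partial_\theta$. This operator has index zero, so it is invertible, and \eqref{scalar} is solved by the Fourier transform. A general $L$ is joined to one of the constants $\pm\Lambda_0$ by a segment of functions satisfying the hypotheses. The method of continuity completes the proof.
\end{proof}

\subsection{Fixed point argument}

\begin{proof}[Proof of Proposition~\ref{exist}]
We fix $\delta$ admissible for Lemma~\ref{linear}, with
\[
0<\delta<\tfrac12\quad\text{in case (E)}\,,\qquad 2\beta-1<\delta<\min(\beta,4\beta-2)\quad\text{in case (C)}\,.
\]
The norms of $U_1$ and $\cN$ below are taken on the half-cylinder $\tau>0$.

\emph{Approximate solution.} Let
\[
v_1=-\frac{B}{\beta A}\,\e^{(1-2\beta)\tau}\cos\theta\,.
\]
It vanishes in case (E), and in case (C) it satisfies $\cK v_1=0$ by \eqref{Kcirc}. In both cases $\cF_2(0)+\cB v_1$ has zero mean in $\theta$. So there is a unique $\eta_1$ with zero mean such that
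\[
\Lambda\,\partial_\theta\eta_1=\cF_2(0)+\cB v_1\,.
\]
The function $\eta_1$ and its derivatives are $O(\epsilon\e^{-\tau/2})$ in case (E) and $O(\epsilon\e^{-(3\beta-1)\tau})$ in case (C), with $\epsilon$ given by \eqref{small}. Since $4\beta-2<3\beta-1$, the pair $U_1=(v_1,\eta_1)$ satisfies
\[
\|U_1\|_{X_{\delta/2}}+\|(0,\eta_1)\|_{X_\delta}\lesssim\epsilon\,.
\]
For $U=U_1+V$, the system \eqref{system} is equivalent to
\begin{equation}\label{remainder}
\cL_\Lambda V=-\cL(0,\eta_1)-\cN(U_1+V)\,.
\end{equation}

\emph{Contraction.} The expression $\cF_1$ is affine in $D^2v$, and $\cF_2$ is a linear combination of $1$, $D^2v$, $D\eta$, $D^2\eta$ and $D^2v\,D\eta$. All the coefficients are smooth functions of $(\theta,v,Dv,\eta)$. In two dimensions $H^2$ is an algebra which multiplies $H^1$ and $L^2$, and $H^1\cdot H^1\subset L^2$. Hence, for $\sigma,\sigma'\geq0$ and $U,U'$ small in $X_0$,
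\[
\|\cN(U)-\cN(U')\|_{Z_{\sigma+\sigma'}}\lesssim\bigl(\|U\|_{X_{\sigma'}}+\|U'\|_{X_{\sigma'}}\bigr)\|U-U'\|_{X_\sigma}\,.
\]
With $\sigma=\sigma'=\delta/2$ we get $\|\cN(U_1)\|_{Z_\delta}\lesssim\epsilon^2$. With $\sigma=\delta$ and $\sigma'=0$, we see that $V\mapsto\cN(U_1+V)$ has Lipschitz constant $O(\epsilon)$ from any ball of radius $O(\epsilon)$ of $X_\delta$ to $Z_\delta$.

Let $\chi(\tau)$ be smooth, equal to $0$ for $\tau\leq0$ and to $1$ for $\tau\geq1$. Let $L_n=\Lambda$ on $[0,n]$, extended by constants to a continuous function on $\R$. For small $\epsilon$, Lemma~\ref{linear} applies to every $L_n$. The map
\[
V\mapsto-\cL_{L_n}^{-1}\,\chi\bigl[\cL(0,\eta_1)+\cN(U_1+V)\bigr]
\]
is then a contraction of a ball of $X_\delta$ of radius $O(\epsilon)$, uniformly in $n$. Along a subsequence, its fixed points converge weakly to some $V$ in this ball. The corresponding $v$, $Dv$ and $\eta$ converge locally uniformly, so we can pass to the limit in $\cF$, which is in divergence form. Thus $V$ solves \eqref{remainder} for $\tau>1$. By the Sobolev embedding,
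\[
|v-v_1|+|D(v-v_1)|+|\eta|\lesssim\epsilon\,\e^{-\delta\tau}\,.
\]

\emph{Return to the plane.} Since $t_\tau=1+v_\tau\geq1/2$, the change of variables is a $C^1$ diffeomorphism from $\{\tau>1\}$ onto a neighborhood of infinity. There, $\psi\in C^1$ and $\omega\in H^1_{\rm loc}$ solve \eqref{vort} weakly, and they are smooth by elliptic regularity. We have $\psi=A(r/\rho)^\beta\e^{-\beta v}$ and $\tau=\log(r/\rho)-v$. The terms quadratic in $v_1$ are $O(r^{-\delta})$, because $\delta<4\beta-2$ in case (C). The term $q\be_r/r$ is $O(r^{-\alpha-\delta})$, because $\delta<\beta$. This gives the stated expansion of $\bu$.

It remains to define the pressure. The field $\Delta\bu-\bu\cdot\nabla\bu$ is curl-free. Its circulation $\int_{r=R}(\partial_r\omega-\omega\,\bu\cdot\be_r)$ is therefore independent of $R$. We average it over radii between $R$ and $2R$ with a smooth weight and integrate by parts. Since $\omega=O(r^{-1-\alpha})$ and $\bu=O(r^{-\alpha})$, the result is $O(R^{-2\alpha})$. So the circulation vanishes, and the field is the gradient of a single-valued pressure.
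\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessary}. For sufficiency, we take $\bu=\bW$ if $\alpha=1$. For $\alpha<1$ and $\bl=\bzero$ we take the flow \eqref{hamel}. For $\alpha=1/2$ and any $\bl$ we use case (E) of Proposition~\ref{exist}.

Let now $\alpha\geq2$ and $\bW=\nabla^\perp\psi_0$. By scaling we can assume that $\psi_0$ is small. In the variables $\tau=\log r$ and $\theta$, the operator $r^4\Delta^2$ has the symbol $(\mu^2-k^2)((\mu-2)^2-k^2)$, $k\in\mathbb{Z}$. For the half-integer $\delta=\alpha-1/2$, it is therefore an isomorphism from $H^4_\delta$ to $L^2_\delta$. The term $r^4\nabla^\perp\psi\cdot\nabla\Delta\psi$ is quadratic with constant coefficients, and bounded from $H^4_{\delta/2}$ to $L^2_\delta$. Also $\psi_0$ is biharmonic, and belongs to $H^4_{\delta/2}$ on $\tau>0$ because $\delta/2<\alpha-1$. After multiplying the nonlinearity by $\chi$, a contraction gives $\psi\in\psi_0+H^4_\delta$ solving the vorticity equation for $\tau>1$. Then $\bu=\nabla^\perp\psi=\bW+O(r^{-\alpha-1/2})$. Smoothness and the pressure are obtained as above.
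\end{proof}

\begin{proof}[Proof of Corollary~\ref{corstokes}]
We write $\bu_1=r^{-1}(a(\theta)\be_r+b\be_\theta)$ with $b$ constant. By the blow-down of Section~\ref{secblow}, $\bu_1$ solves the Navier--Stokes equations and has flux $\Phi$, so $A_0=\Phi$. Its vorticity equation is $a'''+4a'+2aa'-ba''=0$, and the fourth harmonic of this equation gives $A_1=A_2=0$. Lemma~\ref{netforce} gives $\bF=\bzero$. Now $p_1=0$ and $\bu_1$ is a potential flow. If $p=o(r^{-2})$, the limit of \eqref{scaled} is $\nabla|\bu_1|^2=\bzero$, so $\bu_1=\bzero$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{force}]
If $\bF\neq\bzero$, Lemma~\ref{netforce} shows that either $\alpha<1/2$, or $\alpha=1/2$ and $\bl\neq\bzero$. By \eqref{super}, the first alternative gives $\Phi=-2\pi(1+\alpha)\in(-3\pi,-2\pi)$, and the second gives $\Phi<-3\pi$.

Conversely, let $\Phi<-3\pi$. Then \eqref{super} determines $|\bl|\in(0,1)$. By Lemma~\ref{netforce}, we can choose $A$ and the direction of $\bl$ so that the solution of case (E) has net force $\bF$. For $\Phi\in(-3\pi,-2\pi)$ we use case (C) with $\beta=2+q$. The remainder is $o(r^{-\beta})$ because $\delta>2\beta-1$, so the net force is $2\pi\alpha\beta AB\,\be_1$. A choice of $B$ and a rotation give any $\bF$.
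\end{proof}

\section{Conclusions}

The homogeneous asymptotes of \eqref{ns} are listed in the following table.
\begin{center}
\begin{tabular}{llll}
\toprule
Decay & Asymptote & Flux & Net force\\
\midrule
$\alpha=2,3,\dots$ & Stokes solution & $0$ & zero\\
$\alpha=1$ & exact solution & that of $\bW$ & zero\\
$1/2\leq\alpha<1$ & circular flow & $-2\pi(1+\alpha)$ & zero\\
$\alpha=1/2$ & elliptic flow, $\bl\neq\bzero$ & $-3\pi/\sqrt{1-|\bl|^2}$ & nonzero, fixed by $\bW$\\
$0<\alpha<1/2$ & circular flow & $-2\pi(1+\alpha)$ & arbitrary\\
\bottomrule
\end{tabular}
\end{center}
With enough suction, a net force is transmitted to infinity without a wake, and the decay $r^{-1/2}$ suggested by power counting is attained. For $\Phi\geq-2\pi$, and in particular around an impermeable body, a solution with $\bF\neq\bzero$ has no homogeneous asymptote. By Theorem~\ref{nowake} and Lemma~\ref{netforce}, it cannot even satisfy \eqref{twosided} with $\bff=o(r^{-2-\alpha})$ for any $\alpha>0$. This is consistent with the wake conjectured in \citet[Conjecture 5.2]{G}, whose existence is not addressed here.

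Two questions are left open. We have not proved that \eqref{twosided} implies the existence of a homogeneous asymptote; under that hypothesis alone we obtain only the sharp bound on the flux. Also, our solutions are constructed near infinity, and we do not characterize the boundary data on a given body which produce them.

\end{document}
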